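\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
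\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[Raynaud's group scheme for arbitrary groups]{Raynaud's group scheme for an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Reduction of Galois coverings}\label{Sec:intro}
Fix a discrete valuation ring $R$ whose fraction field $K$ has characteristic $0$ and whose residue field $k$ has characteristic $p>0$. We write $\pi$ for a uniformizer, $v$ for the valuation with $v(\pi)=1$, and $e=v(p)$. Let $G$ be a finite group. By a {\em $G$-curve} we mean a proper flat curve $Y$ over $R$, with smooth generic fiber and geometrically connected nodal special fiber $Y_s$, together with a faithful action of $G$. We require the closure of the locus in $Y_K$ where the action is not free to be \'etale over $R$ and to lie in the smooth locus. Its components are the {\em markings}.

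Put $X=Y/G$. Abramovich \cite{A} constructs a twisted curve $\cX\to X$ and a finite flat lifting $Y\to\cX$. Call $Y$ {\em principal} if there are a finite flat group scheme $\cG\to\cX$, a homomorphism $G_\cX\to\cG$ which is an isomorphism over $K$, and an action of $\cG$ on $Y$ extending that of $G$, for which $Y\to\cX$ is a principal $\cG$-bundle. The main theorem of \cite{A} says that stable marked $G$-curves are principal when $p^2\nmid|G|$ and the $p$-Sylow subgroup is normal. That paper asks what happens for other groups.

We find, for every finite group, the exact ramification index at which the conclusion first fails. Define $e_p(G)$ by the first line of the following table that applies to $G$.
\begin{center}
\smallskip
\begin{tabular}{l|c|c}
 & $p$ odd & $p=2$\\ \hline
$G$ has a non-normal subgroup of order $p$ & $p-1$ & $1$\\
$G$ has a non-normal subgroup of order $p^2$ & $p(p-1)$ & $2$\\
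$G$ contains $(\ZZ/p\ZZ)^2$ & $2p(p-1)$ & $2$\\
$G$ contains $\ZZ/p^2\ZZ$ & $3p(p-1)$ & $4$\\
none of the above & $\infty$ & $\infty$
\end{tabular}
\smallskip
\end{center}
Our main result is that {\em every $G$-curve is principal if $e<e_p(G)$} (Theorem \ref{Th:main}), and that {\em whenever $e_p(G)$ is finite, some stable $G$-curve over a ring with $e=e_p(G)$ is not principal} (Theorem \ref{Th:sharp}). The last line of the table is Abramovich's theorem. His groups are therefore the only ones for which the conclusion holds over every $R$. On the other hand, for $p$ odd it holds for all abelian groups when $e<2p(p-1)$, and for all cyclic groups when $e<3p(p-1)$.

We do not decide which individual rings with $e\geq e_p(G)$ carry a non-principal curve. We do prove two results with no restriction on $G$ or $e$. Theorem \ref{Th:criterion} gives necessary and sufficient conditions for a given $G$-curve to be principal. Theorem \ref{Th:flat} shows that Raynaud's group scheme always exists after a modification: for $R$ complete and $k$ algebraically closed, a finite extension of $R$ and a semistable modification of $Y$ make the schematic image of $G$ in $\Aut_\cX Y$ a finite flat subgroup scheme.

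\subsection{Earlier work}
The case $|G|=p$ in dimension 1 is due to Raynaud \cite[Proposition 1.2.1]{Ra}. Abramovich and Romagny \cite{AR} build a proper moduli stack from the case $|G|=p$ of the global theorem. For groups of larger order, \cite[\S2.1]{A} considers normal inertia groups and remarks that Raynaud's argument survives when $e<p$. Romagny \cite{Ro} constructs effective models in great generality over a discrete valuation ring.

Local examples of order $p^2$ which are not principal bundles are given by Abramovich and Lubin \cite{A}, Sa\"\i di \cite{Sa} and Tossici \cite{To}. Tossici also gives a criterion for $\ZZ/p^2\ZZ$ on suitable affine schemes, when $p>2$ and $K$ contains the $p^2$-th roots of unity. A criterion for products is stated in \cite[Theorem B]{SW}, and it disagrees with ours. Its proof uses the assertion that a commutative model of a product is a product, which fails for the $p$-torsion of an elliptic curve with supersingular reduction and rational $p$-torsion points.

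Several of our tools are borrowed. The twisted curve, and the passage from codimension 1 to the whole curve, come from \cite{A}. The use of associated orders is standard in Hopf--Galois theory \cite{Ch}, and the operators in Proposition \ref{Prop:chain} resemble the scaffolds of \cite{BCE}. Lemma \ref{Lem:cyclic} is a variant of the Kummer-theoretic calculations of Hyodo \cite{Hy}; see also \cite{We}. Following an automorphism across an annulus is the method of \cite{GM,He}. The components of positive genus in Example \ref{Ex:Fermat} are known from \cite{CM}.

\section{Principal bundles in dimension 1}

\subsection{A descent condition}\label{Sec:descent}
Groups act on the right on schemes and on the left on functions. Let $U$ be a noetherian algebraic stack flat over $R$. Let $f:V\to U$ be finite, flat and $G$-invariant, and assume that $V_K\to U_K$ is a principal $G$-bundle. As above, call $V/U$ {\em principal} if it is a principal bundle under a finite flat model of $G$ over $U$.

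Put $\Gamma=V\times_UV$ and $\cM=p_{1*}\cO_\Gamma$. We view $\cM$ as a subalgebra of the sheaf $\Map(G,\cO_V)$ of functions on $G$, by sending $b\otimes b'$ to $g\mapsto b\cdot g(b')$.

\begin{lemma}\label{Lem:descent}
The following are equivalent:
\begin{enumerate}
\item $V/U$ is principal;
\item $\cM=f^*\cH$ for a subsheaf $\cH\subset\Map(G,\cO_U)$;
\item $p_1^*\cM=p_2^*\cM$ inside $\Map(G,\cO_\Gamma)$.
\end{enumerate}
The group scheme is then $\Spec\cH$. In particular it is unique and commutes with flat base change, and being principal can be tested after a faithfully flat base change.
\end{lemma}

{\bf Proof.} Flat descent shows that (2) and (3) are equivalent, and (1) gives (2) with $\cH=\cO_\cG$. Assume (2). Then $\cH$ is a locally free subalgebra, and $\cG=\Spec\cH$ satisfies $V\times_U\cG=\Gamma$. The dual of $\cM$ is the ring $\End_{\cO_U}(\cO_V)$, embedded in the twisted group algebra $\cO_V[1/\pi][G]$. The dual of $\cH$ is the intersection of this ring with $\cO_U[1/\pi][G]$, so it is also a ring. Hence the multiplication of $G$ extends to $\cG$. So does the inverse, which is a power map. The projection $p_2$ defines the action. The axioms hold because they hold over $K$. \qed

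\medskip
Suppose $U=\Spec A$ with $A$ a Dedekind domain with fraction field $F$, and $V=\Spec B$. Dualizing (2), we see that $B/A$ is principal exactly when
\begin{equation}\label{Eq:order}
\End_AB=B\otimes_A\fA,\qquad\text{where }\ \fA=F[G]\cap\End_AB .
\end{equation}

\subsection{Inertia groups}\label{Sec:inertia}
For the rest of this section, $B$ is a discrete valuation ring dominating $R$, with uniformizer $\pi$, fraction field $L$, and residue field $\ell$ satisfying $[\ell:\ell^p]=p$. A bar denotes reduction modulo $\pi$. Let $I$ be a finite group of $R$-automorphisms of $B$ acting trivially on $\ell$, and put $A=B^I$ and $F=L^I$.

For a subgroup $N\subset I$, the extension $B/B^N$ has ramification index 1 and a purely inseparable residue extension. Thus $I$ is a $p$-group, and the residue field of $B^N$ is $\ell^{|N|}$. Call $t\in B$ a {\em parameter} if $\bar t\notin\ell^p$; then $B=A[t]$.

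For $1\neq\rho\in I$ put $i(\rho)=v(\rho t-t)\geq1$. This is the largest integer with $(\rho-1)B\subset\pi^{i(\rho)}B$. The operator $\pi^{-i(\rho)}(\rho-1)$ reduces to a nonzero derivation $D_\rho$ of $\ell$, whose kernel is $\ell^p$.

\begin{lemma}\label{Lem:bounds}
Let $N\subset I$ be normal of index $p$, let $\sigma\in I\setminus N$, and let $c$ be the invariant $i(\sigma)$ computed on $B^N$. Then
$$c=\sum_{\rho\in\sigma N}i(\rho)\qquad\text{and}\qquad (p-1)c\leq e.$$
In particular $|I|\geq p^m$, with $m\geq 1$, implies $e\geq p^{m-1}(p-1)$.
\end{lemma}

{\bf Proof.} The formula is Tate's \cite[IV, \S1]{Se}, and we recall the argument. Let $P(T)=\prod_{\nu\in N}(T-\nu t)$. The coefficients of $\sigma P-P$ are divisible by $\pi^c$, hence so is $(\sigma P)(t)=\prod_{\rho\in\sigma N}(t-\rho t)$. Conversely, write a parameter of $B^N$ as $t'=Q(t)$ with $Q\in A[T]$. Then $P$ divides $Q-t'$ in $B^N[T]$. Applying $\sigma$ to the coefficients and evaluating at $t$ shows that $(\sigma P)(t)$ divides $t'-\sigma t'$.

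On $B^N$ write $\sigma=1+\pi^c\Delta$, with $\bar\Delta\neq0$. The relation $\sigma^p=1$ gives $\pi^{pc}\Delta^p\equiv-p\pi^c\Delta$ modulo $\pi^{e+c+1}$. Hence $pc\leq e+c$. The last assertion follows from $c\geq|N|$. \qed

\medskip
Choose subgroups $1=I_0\subset I_1\subset\dots\subset I_m=I$, each normal of index $p$ in the next, and elements $\sigma_r\in I_r\setminus I_{r-1}$. Put $c_r=\sum_{\rho\in\sigma_rI_{r-1}}i(\rho)$.

\begin{proposition}\label{Prop:chain}
The extension $B/A$ is principal if and only if, for $r=1,\dots,m$, there is $\lambda_r\in F[I_{r-1}]$ such that
\begin{equation}\label{Eq:chain}
(\sigma_r-\lambda_r)B\subset\pi^{c_r}B.
\end{equation}
\end{proposition}

The condition for $r=1$ always holds, with $\lambda_1=1$. This is Raynaud's case.

\medskip
{\bf Proof.} Put $\cE=\End_AB$ and $\fA_r=\cE\cap F[I_r]$. Put $\cE_r=\cE\cap L[I_r]$, which is the ring of $B^{I_r}$-linear endomorphisms of $B$.

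By Lemma \ref{Lem:bounds}, $\sigma_r$ is linear over $B^{I_{r-1}}$ modulo $\pi^{c_r}$. Since $B$ is free over that ring, $\sigma_r\in\cE_{r-1}+\pi^{c_r}\cE$. If (\ref{Eq:order}) holds, then $\cE_{r-1}=B\otimes_A\fA_{r-1}$ by flatness. Faithful flatness then gives $\sigma_r\in\fA_{r-1}+\pi^{c_r}\fA$, which is (\ref{Eq:chain}).

Conversely, put $\Delta_r=\pi^{-c_r}(\sigma_r-\lambda_r)\in\fA_r$. For $b\in B^{I_{r-1}}$ we have
$$\Delta_rb-b\Delta_r=\pi^{-c_r}(\sigma_rb-b)\,\sigma_r.$$
So $[\bar\Delta_r,\bar b]$ is multiplication by $D\bar b$, where $D$ is a nonzero derivation of $\ell'=\ell^{p^{r-1}}$. Choose $b$ with $D\bar b\neq0$. Suppose $\sum_{a\leq n}\phi_a\bar\Delta_r^a=0$, with $n<p$ and $\phi_a\in\cE_{r-1}/\pi=\End_{\ell'}\ell$. Taking the commutator with $\bar b$ a total of $n$ times gives $n!\,\phi_n(D\bar b)^n=0$, so $\phi_n=0$. Counting dimensions and applying Nakayama's lemma, we get $\cE_r=\bigoplus_{a<p}\cE_{r-1}\Delta_r^a$. By induction $\cE$ is spanned over $B$ by monomials in the $\Delta_r$, and these lie in $\fA$. \qed

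\subsection{Groups of order $p^2$}\label{Sec:p2}
Assume $|I|=p^2$. Choose $\tau$ of order $p$ with $j=i(\tau)$ maximal, and choose $\sigma\notin\langle\tau\rangle$. If $I$ is cyclic we take $\tau=\sigma^p$. The sets $\{1\}\cup\{\rho: i(\rho)\geq a\}$ are subgroups. Hence all elements outside $\langle\tau\rangle$ have the same invariant $i=i(\sigma)\leq j$. By Lemma \ref{Lem:bounds},
\begin{equation}\label{Eq:pi}
p(p-1)i\leq e.
\end{equation}

Write $\Log(1+T)=\sum_{a=1}^{p-1}(-1)^{a-1}T^a/a$ for the truncated logarithm, and put $\partial_\rho=\pi^{-i(\rho)}\Log(\rho)\in\fA$. This operator reduces to $D_\rho$. We have
$$\Log((1+T)(1+T'))\equiv\Log(1+T)+\Log(1+T')\mod (T,T')^p.$$
Applying this to $\rho\otimes\rho$ on $B\otimes_AB$ shows that $\partial_\rho$ is a derivation modulo $\pi^{(p-1)i(\rho)}$.

Define
$$h=\partial_\sigma t/\partial_\tau t\ \in\ B^\times.$$
Since $B=A[t]$, and since $\partial_\sigma$ and $\partial_\tau$ commute, we have
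\begin{equation}\label{Eq:h}
\partial_\sigma\equiv h\,\partial_\tau\qquad\text{and}\qquad\partial_\tau h\equiv0\qquad\mod\pi^{(p-1)i}.
\end{equation}
Thus the class of $h$ modulo $\pi^{(p-1)i}$ does not depend on the parameter $t$, and $\bar h=D_\sigma/D_\tau$ lies in $\ell^p$.

\begin{proposition}\label{Prop:p2}
The extension $B/A$ is principal if and only if $h\in A+\pi^{(p-1)i}B$. In particular it is not principal if $\bar h\notin\ell^{p^2}$.
\end{proposition}

{\bf Proof.} Apply Proposition \ref{Prop:chain} with $I_1=\langle\tau\rangle$ and $\sigma_2=\sigma$, so that $c_2=pi$. The operators $D_\tau^a$, for $0\le a<p$, are linearly independent over $\ell$. So the $\partial_\tau^a$ form an $A$-basis of $\fA_1$. The truncated exponential inverts $\Log$ modulo terms of degree at least $p$. Therefore (\ref{Eq:h}) gives
$$\sigma\equiv\sum_{a<p}\frac{(\pi^i\partial_\sigma)^a}{a!}\equiv\sum_{a<p}\frac{(\pi^ih)^a}{a!}\,\partial_\tau^a\mod\pi^{pi}\cE.$$
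This is congruent to an element of $\fA_1$ exactly when all the coefficients lie in $A+\pi^{pi}B$, that is, when $\pi^ih$ does. \qed

\medskip
In the cyclic case, Kummer theory forces $h$ to be close to a constant.

\begin{lemma}\label{Lem:cyclic}
Assume that $R$ is complete, $k$ is algebraically closed and $I$ is cyclic of order $p^2$. Put
$$\kappa=pi-\frac{e}{p(p-1)}.$$
If $\kappa>0$, then $h\in R+\pi^{\lceil\kappa\rceil}B$.
\end{lemma}

{\bf Proof.} Note that $\kappa\leq(p-1)i$ by (\ref{Eq:pi}). Let $\zeta$ be a primitive $p^2$-th root of unity and $R'$ the ring of integers of $K(\zeta)$. Then $B'=B\otimes_RR'$ is a discrete valuation ring with residue field $\ell$. We keep the normalization $v(\pi)=1$. The congruences (\ref{Eq:h}) persist on $B'$.

Choose $w\in B'^\times$ with $\sigma w=\zeta w$. For $b\in B'^{\langle\tau\rangle}$ we have $(\tau-1)(w-b)=(\zeta^p-1)w$, so $v(w-b)$ is bounded. Choose $b$ which maximizes it. We may take $b$ to be a unit, since $b=1$ will do if the maximum is $0$. Write $z=w/b=1+\mu T$, with $\mu\in R'$ and $T$ a unit. By maximality $T$ is a parameter.

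Lemma \ref{Lem:bounds} gives $\sigma b\equiv b$ modulo $\pi^{pi}$. Therefore
$$\Log(\tau)z=\Log(\zeta^p)z,\qquad\Log(\sigma)z\equiv\Log(\zeta)z\mod\pi^{pi}.$$
Now $v(\Log\zeta)=pi-\kappa$. So the unit $\partial_\sigma T/\partial_\tau T=\partial_\sigma z/\partial_\tau z$ differs from a constant $c'\in R'$ by an element of valuation at least $\kappa$. Hence $v(h-c')\geq\kappa$.

If the lemma were false, we could write $h=c+\pi^rh_1$ with $c\in R$, $r<\kappa$ and $\bar h_1\in\ell\setminus k$. But then $v(h-c')\leq r$ for every $c'\in R'$. \qed

\section{Curves}

\subsection{The twisted quotient}\label{Sec:twisted}
The construction of $\cX$ commutes with flat base change, and $R$ has a complete extension with the same uniformizer and algebraically closed residue field. By Lemma \ref{Lem:descent}, we lose nothing in assuming from now on that {\em $R$ is complete and $k$ is algebraically closed}. The markings are then disjoint sections.

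Let $Y$ be a $G$-curve and $y\in Y_s$ a closed point. Let $H$ be its stabilizer, $d=|H|$, and $\cO$ the completed local ring at $y$. Then
$$\cO=R[[t]]\qquad\text{or}\qquad\cO=R[[s,t]]/(st-\pi^n).$$
We call such a $t$ a {\em coordinate}. At a marked point we choose it to vanish on the marking.

We use the following standard facts. Every unit of $\cO[1/\pi]$ is $\pi^at^m$ times a unit of $\cO$, with $m=0$ at a smooth point. An element of $\cO[1/\pi]$ lies in $\cO$ if its valuation along each branch of $Y_s$ is nonnegative. At a node, the valuation of $t$ is $0$ along one branch and $n$ along the other.

No $g\in H$ exchanges the branches at a node. Otherwise $gt-t$ would be a nonunit of $\cO$ with valuation $0$ on both branches. It would then have a zero on the generic fiber, which would be a fixed point of $g$.

We recall the construction of \cite[\S3.2]{A}, which uses no hypothesis on $G$. Away from the markings and nodes, $\cX=X$. Along a marking, $\cX$ is the stack of $d$-th roots. At a node it has the chart
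$$\big[\Spec R[u_1,u_2]/(u_1u_2-\pi^n)\,\big/\,\bmu_d\big],\qquad u_1^d=\prod_{g\in H}gt,\quad u_2^d=\prod_{g\in H}gs.$$
The map $Y\to\cX$ is given, on the $\bmu_d$-torsor $\theta^d=\prod_{g\in H}(gt/t)$, by $u_1=t\theta$ and $u_2=s/\theta$. At a marking the first of these formulas applies. This map is finite, flat and $G$-invariant, and it is a principal $G$-bundle over $K$. So Section \ref{Sec:descent} applies to it.

For a component $C$ of $Y_s$, let $I_C$ be the subgroup of $G$ acting trivially on $C$, and let $B_C$ be the local ring of $Y$ at the generic point of $C$. The pair $(B_C,I_C)$ is as in Section \ref{Sec:inertia}, with $\ell=k(C)$.

\begin{theorem}\label{Th:criterion}
Let $G$ be any finite group. A $G$-curve is principal if and only if the following hold for every component $C$, where $I=I_C$ and $B=B_C$.
\begin{enumerate}
\item[(a)] $I$ is normal in $G$.
\item[(b)] $B/B^I$ is principal, that is, the congruences (\ref{Eq:chain}) can be solved.
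\item[(c)] The order $\fA\subset F[I]$ of $B/B^I$ is stable under the $F$-linear automorphisms of $F[I]$ induced by the conjugation action of $G$ on $I$.
\end{enumerate}
Condition (c) follows from (a) and (b) if $I$ is abelian and $G$ acts on it by power maps.
\end{theorem}

{\bf Proof.} The scheme $\Gamma=Y\times_\cX Y$ is finite and flat over $Y$, so it is Cohen--Macaulay of dimension 2. The locally free sheaves $p_1^*\cM$ and $p_2^*\cM$ agree over $K$. Hence they agree everywhere as soon as they agree at the generic points of $\Gamma_s$. By Lemma \ref{Lem:descent}, $Y$ is principal if and only if it is principal over each generic point $\xi$ of $X_s$.

Let $A_0=\cO_{X,\xi}$, with fraction field $F_0$, and let $\tilde B$ be the semilocal ring of $Y$ over $\xi$. If $\tilde B/A_0$ is a principal $\cG$-bundle, then for each $C$ over $\xi$ the group $I_C$ is the kernel of $G\to\cG(k(\xi))$. So (a) is necessary, and we now assume it.

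The ring $\tilde A=\tilde B^I$ is \'etale and Galois over $A_0$, with group $G/I$. Writing $\tilde\cE=\End_{\tilde A}\tilde B$, we get
$$\End_{A_0}\tilde B=\bigoplus_{g\in G/I}\tilde\cE\,g.$$
By (\ref{Eq:order}), $\tilde B/A_0$ is principal if and only if $\tilde\cE$ is spanned over $\tilde B$ by elements of $F_0[I]$. By Galois descent this means two things. First, $\tilde\cE$ is spanned by $\tilde\fA=\tilde\cE\cap F[I]$. Second, $\tilde\fA$ is stable under the action of $G$ on the coefficients in $F$.

The first condition, localized at the maximal ideals of $\tilde A$, is (b). For the second, note that $\tilde\fA$ is always stable under $\lambda\mapsto g\lambda g^{-1}$. This map is the composite of the action on coefficients and the $F$-linear conjugation on $I$. So the second condition is (c).

Finally, power maps are endomorphisms of a commutative group scheme, so they preserve the dual $\fA$ of its Hopf algebra. \qed

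\begin{remark}
Every twisted curve over $X$ agrees with $X$ at the generic points of $X_s$. The proof therefore shows that a $G$-curve which is not principal is not a principal bundle over any other twisted curve either.
\end{remark}

\subsection{The inertia group near a closed point}
Fix a component $C$, with normalization $\tilde C$, and put $I=I_C$ and $B=B_C$. Each $D_\rho$ is a rational vector field on $\tilde C$. A point $y\in\tilde C$ is a closed point of $Y$ together with a branch. Choose the coordinate $t$ so that it restricts to a uniformizer on this branch. Let $m_\rho$ be the order of $D_\rho$ at $y$.

\begin{lemma}\label{Lem:monomial}
Let $1\neq\rho\in I$.
\begin{enumerate}
\item Each of $\rho t-t$ and $\Log(\rho)t$ is $\pi^{i(\rho)}t^{m_\rho}$ times a unit of $\cO$.
\item We have $m_\rho=0$ at an unmarked smooth point, $m_\rho=1$ at a marked point, and $i(\rho)+n(m_\rho-1)\geq0$ at a node. In particular $D_\rho$ is regular on $\tilde C$ if $i(\rho)=1$.
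\end{enumerate}
\end{lemma}

{\bf Proof.} The zeros of $\rho t-t$ on $\Spec\cO[1/\pi]$ are fixed points of $\rho$. There are none, except for a simple zero on the marking if there is one. This gives the form of $\rho t-t$ and the values of $m_\rho$ at smooth points. At a node $\rho t/t-1$ lies in $\cO$, and its valuation on the other branch is $i(\rho)+n(m_\rho-1)$.

The ideal $J=(\rho t-t)$ is $\rho$-stable, by the form just found. Let $\fm$ be the maximal ideal of $\cO$. Since $\rho$ has $p$-power order, it acts trivially on the line $J/\fm J$. So $(\rho-1)^at\in\fm J$ for $a\geq2$, and $\Log(\rho)t$ generates $J$. \qed

\medskip
The next proposition uses the completeness of $C$ to deduce the whole congruence of Proposition \ref{Prop:p2} from its first step.

\begin{proposition}\label{Prop:rigid}
Suppose $|I|=p^2$, $i=1$ and $\bar h\in k$. Then $B/B^I$ is principal.
\end{proposition}

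{\bf Proof.} It suffices to show that $h\in R+\pi^{p-1}B$. If not, write $h=c+\pi^rh_1$ with $c\in R$, $1\leq r\leq p-2$ and $\bar h_1\notin k$. By (\ref{Eq:h}) we have $D_\tau\bar h_1=0$, so $\bar h_1$ is a $p$-th power.

Let $y\in\tilde C$. Since $\bar h$ is constant, $m_\sigma=m_\tau$. By Lemma \ref{Lem:monomial}, $h_y=\partial_\sigma t/\partial_\tau t$ lies in $\cO$. Let $\cO_\fp$ be the localization of $\cO$ along the branch. It is a ring as in Section \ref{Sec:inertia}, with residue field $k((t))$. Both $t$ and the parameters of $B$ are parameters of $\cO_\fp$. Hence $h_y\equiv h$ modulo $\pi^{p-1}\cO_\fp$.

Thus $\phi=\pi^{-r}(h_y-c)$ lies in $\cO_\fp$ and reduces to $\bar h_1$. At a smooth point $\phi\in\cO$. At a node $t^r\phi\in\cO$, because its valuation on the other branch is at least $rn-r\geq0$.

So all poles of $\bar h_1$ on $\tilde C$ have order at most $r<p$. A $p$-th power with this property has no poles. Hence $\bar h_1$ is constant, a contradiction. \qed

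\subsection{Small ramification}

\begin{proposition}\label{Prop:small}
The extension $B/B^I$ is principal in each of the following cases:
\begin{enumerate}
\item $I\simeq(\ZZ/p\ZZ)^2$, $p$ is odd and $e<2p(p-1)$;
\item $I\simeq\ZZ/p^2\ZZ$ and $e<\min(3,p)\,p(p-1)$.
\end{enumerate}
\end{proposition}

{\bf Proof.} (1) By (\ref{Eq:pi}) we have $i=1$. Lemma \ref{Lem:bounds}, with $N=\langle\sigma\rangle$, gives $j+p-1<2p$, so $j\leq p$. We claim that $m_\sigma-m_\tau<p$ at every point of $\tilde C$. This difference is the order of the $p$-th power $\bar h$. The claim therefore shows that $\bar h$ has no zeros and is constant, and Proposition \ref{Prop:rigid} applies.

If $j=1$, then $D_\sigma$ and $D_\tau$ are regular vector fields on a complete smooth curve. So $m_\sigma-m_\tau\leq2<p$.

Let $j>1$. At smooth points $m_\sigma=m_\tau$, so consider a node. We have $i(\sigma\tau)=1$ and $D_{\sigma\tau}=D_\sigma$. By Lemma \ref{Lem:monomial}, $\sigma t-t$ and $\sigma\tau t-t$ generate the same $I$-stable ideal. This ideal contains their difference $\sigma(\tau t-t)$, hence also $\tau t-t$. Therefore $\pi^{j-1}t^{m_\tau-m_\sigma}\in\cO$. On the other branch this says $n(m_\sigma-m_\tau)\leq j-1<p$, which proves the claim.

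(2) By (\ref{Eq:pi}) we have $i\leq2$. If $i=1$, then $\kappa>0$ in Lemma \ref{Lem:cyclic}, because $e<p^2(p-1)$. So $\bar h$ is constant and Proposition \ref{Prop:rigid} applies. If $i=2$, then $\kappa>2p-3$, because $e<3p(p-1)$. So $h\in R+\pi^{2p-2}B$ and Proposition \ref{Prop:p2} applies. \qed

\begin{theorem}\label{Th:main}
Let $G$ be any finite group, and let $R$ be any discrete valuation ring of mixed characteristic $(0,p)$ with $e<e_p(G)$. For every $G$-curve $Y$ over $R$ there exist
\begin{enumerate}
\item a twisted curve $\cX\to X$ and a lifting $Y\to\cX$,
\item a finite flat group scheme $\cG\to\cX$,
\item a homomorphism $G_\cX\to\cG$ which is an isomorphism over $K$, and
\item an action of $\cG$ on $Y$ extending that of $G$,
\end{enumerate}
such that $Y\to\cX$ is a principal $\cG$-bundle. The group scheme $\cG$ is unique, and it commutes with every extension of discrete valuation rings $R\subset R'$.
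\end{theorem}

{\bf Proof.} We check the conditions of Theorem \ref{Th:criterion} for $I=I_C$, using Lemma \ref{Lem:bounds} to bound $|I|$. In the first line of the table, $I$ is trivial. In all other lines, every subgroup of order $p$ is normal.

In the second and last lines, and in the third when $p=2$, we have $|I|\leq p$. Conditions (a), (b) and (c) then hold.

In the remaining cases $e<p^2(p-1)$, so $|I|\leq p^2$. All subgroups of order $p^2$ are normal, which gives (a). Proposition \ref{Prop:small} gives (b) when $|I|=p^2$. Finally $G$ acts on $I$ by power maps. This is clear when $I$ is cyclic, and when $I\simeq(\ZZ/p\ZZ)^2$ it holds because $G$ preserves every line. So (c) holds. The last assertion is Lemma \ref{Lem:descent}. \qed

\section{The bounds are attained}

In the examples, $k=\overline\FF_p$ and $K_0$ is the fraction field of the Witt ring of $k$. We write $\zeta_n$ for a primitive $n$-th root of unity.

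\subsection{Two constructions}

\begin{lemma}\label{Lem:induce}
Let $H\subset G$ be a subgroup, $W$ an $H$-curve over $R$, and $C$ a component of $W_s$. There is a $G$-curve $Y$ over $R$, stable even with its markings forgotten, with a component $C'$ such that $I_{C'}=I_C$ and the completions of $B_{C'}$ and $B_C$ are equivariantly isomorphic.
\end{lemma}

{\bf Proof.} Choose a finite $H$-stable set $\Sigma\subset W(K)$ which specializes to unmarked smooth points, including three distinct points on each component. Pass to the minimal semistable modification in which the points of $\Sigma$ specialize to distinct smooth points, and then blow up these specializations. Call the result $W_1$. The last exceptional lines are permuted freely by $H$, and every other component contains at least three branches of nodes.

Let $W_2=(W_1\times G)/H$, a disjoint union of copies of $W_1$. From each $H$-orbit of exceptional lines in $W_1$ choose one line, and on it choose distinct smooth points $a_g,b_g$ for $g\in G$. In the special fiber of $W_2$, identify $a_g\gamma$ with $b_gg\gamma$ for all $g,\gamma\in G$. The resulting curve $Y_s$ is connected and stable, and $G$ acts on it.

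Let $U\subset Y_s$ be the union of all translates of the exceptional lines, with the old nodes removed. It is an affine open set on which $G$ acts freely. Lift the affine nodal curve $U/G$ to a formal curve over $R$ in which all nodes are smoothed, and lift the \'etale $G$-torsor $U\to U/G$ to it. A smooth affine curve has a unique formal lifting up to isomorphism, and \'etale torsors lift uniquely. So, away from the new nodes, this lifting of $U$ is equivariantly isomorphic to the one induced by $W_2$.

Glue it to the formal completion of $W_2$ with the identified points removed. We obtain a proper formal curve with a $G$-action and ample dualizing sheaf. It algebraizes to the required $Y$. \qed

\begin{lemma}\label{Lem:semistable}
Let $W_K$ be a smooth projective geometrically connected curve of genus $g$ with a rational point. Suppose $v$ has distinct extensions to the function field of $W_K$ whose residue fields are function fields of curves over $k$, with genera adding up to at least $g$. Then $W_K$ has semistable reduction over $R$.
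\end{lemma}

{\bf Proof.} We may assume $g\geq1$. The valuations correspond to components of the special fiber of some regular model. The group $\operatorname{Pic}^0$ of this fiber is the identity component of the special fiber of the N\'eron model of the Jacobian \cite[9.5/4]{BLR}. It surjects onto the product of the Jacobians of the normalized components \cite[\S9.2]{BLR}. So it is an abelian variety, and the Jacobian has good reduction. This proves the lemma for $g=1$. For $g\geq2$ it follows by \cite[Theorem 2.4]{DM}. \qed

\medskip
We apply this to $H$-coverings of the $x$-line whose ramification points, and whose points over $0,1,\infty$, are rational. Marking all these points, we get a stable marked model $W$ over $R$ by \cite{Kn}, and $W$ is an $H$-curve. In $W/H$ the points $0,1,\infty$ are disjoint sections of the smooth locus. So $W_s$ has a component over the Gauss valuation of $K(x)$.

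The components of positive genus come from the following standard calculation, for $p$ odd. Put $\lambda=\zeta_p-1$ and consider an equation
\begin{equation}\label{Eq:AS}
w^p=1+\lambda^pQ,\qquad\bar Q=cZ^2+c'Z^p,\quad c\in k^\times,\ c'\in k,
\end{equation}
over the Gauss valuation of $K(Z)$. The substitution $w=1+\lambda\Theta$ reduces it to $\Theta^p-\Theta=\bar Q$, a curve of genus $(p-1)/2$. Any further finite extension has residual genus at least this large.

\subsection{The group $(\ZZ/p\ZZ)^2$}

\begin{example}\label{Ex:Fermat}
Let $W_K$ be the Fermat curve $u_1^p+u_2^p=1$, and put $x=u_1^p$. Let $H=\langle\sigma,\tau\rangle$, where $\sigma$ multiplies $u_1$ by $\zeta_p$ and $\tau$ multiplies $u_2$ by $\zeta_p$.

For $p=2$ take $K=K_0(\sqrt{-1})$. Then $e=2$ and $W_K\simeq\PP^1$. For $p$ odd take
$$K=K_0\big(\zeta_p,\ \sqrt{\zeta_p-1},\ (1+p)^{1/p}\big).$$
Then $e=2p(p-1)$, and every element of $\ZZ_p^\times$ is a $p$-th power in $K$.

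{\em Semistable reduction for $p$ odd.} For $1\leq a\leq p-2$ we have $(u_1^au_2)^p=f_a(x)=x^a(1-x)$. The point $x_a=a/(a+1)$ is a critical point of $f_a$ at which $f_a$ and $f_a''$ take values in $\ZZ_p^\times$. Put $x=x_a+\pi^{p^2}Z$ and divide by the $p$-th power $f_a(x_a)$. Since $v(\lambda^p)=2p^2$, we get an equation (\ref{Eq:AS}). The $x_a$ are distinct modulo $\pi$, so we have $p-2$ valuations of residual genus at least $(p-1)/2$. The genus of $W_K$ is $(p-1)(p-2)/2$, and Lemma \ref{Lem:semistable} applies.

{\em The component over the Gauss valuation, for any $p$.} Put
$$\Phi(U_1,U_2)=\big((U_1+U_2)^p-U_1^p-U_2^p\big)/p.$$
Then $(u_1+u_2)^p=1+p\,\Phi(u_1,u_2)$. So $\bar u_2=1-\bar u_1$, and $t=\pi^{-e/p}(u_1+u_2-1)$ satisfies $\bar t^p=c\,\Phi(\bar u_1,1-\bar u_1)$ with $c\in k^\times$. The derivative of $\Phi(U,1-U)$ is $(1-U)^{p-1}-U^{p-1}$, which is nonzero modulo $p$. Hence $\ell=k(\bar u_1,\bar t)$ is purely inseparable of degree $p^2$ over $k(x)$. So the inertia group is $H$, we have $\ell^p=k(\bar u_1)$, and $t$ is a parameter.

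Now $\sigma t-t=\pi^{-e/p}(\zeta_p-1)u_1$ and $\tau t-t=\pi^{-e/p}(\zeta_p-1)u_2$. Thus
$$\bar h=\frac{\bar u_1}{1-\bar u_1}\ \notin\ k(x)=\ell^{p^2}.$$
By Proposition \ref{Prop:p2}, condition (b) fails on this component.
\end{example}

The last calculation needs only $\zeta_p\in K$ and $p\mid e$. So in dimension 1 the failure already occurs at $e=p(p-1)$. The extra factor 2 for $p$ odd comes from the geometry of complete semistable curves.

\subsection{The group $\ZZ/p^2\ZZ$}

\begin{example}\label{Ex:cyclic}
Let $p$ be odd. Put $q=p^2$, $\zeta=\zeta_q$ and $K=K_0(\zeta,\pi)$ with $\pi^3=\zeta-1$. Then $e=3p(p-1)\geq2q$ and $v(\lambda^p)=3q$.

For $a\in R^\times$ put $\varepsilon=a\pi^q$ and $\alpha=-1-p/\varepsilon$, and define
$$f(x)=x^p+\varepsilon\Big(\frac{x^{p+1}}{p+1}+\frac{\alpha x^{p-1}}{p-1}\Big),\qquad\text{so that}\quad f'(x)=\varepsilon x^{p-2}(x-1)(x-\alpha).$$
Modulo $\pi^{2q}$ we have $f\equiv x^p(1+\varepsilon(x+x^{-1}))$ and $\alpha^p\equiv-1$. Hence
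$$\pi^{-q}\big(f(1)+(1+\pi)^qf(\alpha)\big)\equiv4a-1\mod\pi^qR[a,a^{-1}].$$
By Hensel's lemma we can choose $a\equiv1/4$ modulo $\pi^q$ for which the left side vanishes. Then $f(\alpha)/f(1)$ is a $q$-th power in $K$.

Let $W_K$ be the curve $w^q=f(x)/f(1)$. Let $H=\langle\sigma\rangle$ act by $\sigma w=\zeta w$, and put $\tau=\sigma^p$. The covering is totally ramified over $0$, $\infty$ and the two nonzero roots of $f$, and unramified elsewhere. These roots are rational, having valuations $q$ and $-q$. The genus is $q-1$, and the points over $x=1$ are rational.

{\em Semistable reduction.} Let $x_0\in\{1,\alpha\}$. The formula for $f'$ gives
$$\frac{f(x_0+z)}{f(x_0)}=1+\sum_{r=2}^{p+1}a_rz^r,\qquad v(a_2)=q,\quad v(a_p)\geq0,\quad v(a_r)\geq q\ \text{ for }r\neq p.$$
Rescaling $w$ by a constant, we may take this as the equation for $w^q$.

For $z=\pi^qZ$, the intermediate covering generated by $w^p$ has the form (\ref{Eq:AS}). This gives one valuation of residual genus at least $(p-1)/2$.

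For $z=\pi^{q+e/2}Z$, the right side is $1+p\lambda^pQ$ with $\bar Q=cZ^2$ and $c\neq0$. By Hensel's lemma it has, in the completion of $K(Z)$, a $p$-th root $1+\lambda^pQ_1$ with $\bar Q_1=\bar Q$. So this valuation has $p$ extensions to $K(x,w^p)$. Over each of them $w^p=\zeta^{pr}(1+\lambda^pQ_1)$ for some $r$, which is (\ref{Eq:AS}) after dividing $w$ by $\zeta^r$.

The two values of $x_0$ give a total genus of at least $2(p+1)(p-1)/2=q-1$. So Lemma \ref{Lem:semistable} applies.

{\em The component over the Gauss valuation.} Let $B$ be its local ring and $B_1=B\cap K(x,w^p)$. We have
$$(w^p/x)^p\equiv1+\pi^q(x+x^{-1}-2)/4\mod\pi^{2q}.$$
Hence $w^p/x=1+\pi^pT_1$, where $T_1\in B_1$ and $4T_1^p\equiv x+x^{-1}-2$ modulo $\pi^q$. The ring $B_1/\pi^q$ has characteristic $p$, and it contains the field $\FF_p(x,T_1)\simeq\FF_p(x^{1/p})$. So there is $b\in B_1^\times$ with
$$b^p\equiv x\mod\pi^q,\qquad4\bar T_1=\bar b+\bar b^{-1}-2.$$
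Put $z=w/b$. Then $z^p\equiv1+\pi^pT_1$ modulo $\pi^q$, so $z=1+\pi T$ with $\bar T^p=\bar T_1$. Thus $\ell=k(\bar b,\bar T)$ is purely inseparable of degree $q$ over $k(x)$. The inertia group is $H$, and $T_1$ and $T$ are parameters of $B_1$ and $B$.

We have $\sigma T_1-T_1=\pi^{-p}(\zeta^p-1)(1+\pi^pT_1)$. So $\pi^{-2p}(\sigma-1)$ induces a derivation $D$ of $k(\bar b)$ with $D\bar T_1\in k^\times$. Therefore
$$\sigma z=(\zeta+\pi^{2p}\eta)z,\qquad\bar\eta=-\frac{D\bar b}{\bar b}=-\frac{4D\bar T_1}{\bar b-\bar b^{-1}}\ \notin\ k(x).$$
Together with $\tau z=\zeta^pz$, this gives $i=2$ and $j=3p-1$. It also gives
$$\Log(\sigma)z\equiv(\Log\zeta+\pi^{2p}\eta)z\mod\pi^{2p+1},\qquad\Log(\tau)z=\Log(\zeta^p)z.$$
The constant $\pi^{j-i}/\Log(\zeta^p)$ has valuation $-3$. We obtain
$$h\equiv c_0+c_1\pi^{2p-3}\eta\mod\pi^{2p-2},\qquad c_0,c_1\in R^\times.$$
Since $\bar\eta$ is not in the residue field $k(x)$ of $A$, we have $h\notin A+\pi^{2p-2}B$. Condition (b) fails.
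\end{example}

\begin{example}\label{Ex:two}
Let $p=2$ and $K_1=K_0(\sqrt{-1})=K_0(\sqrt3)$. The element $18+6\sqrt3$ has valuation 3 in $K_1$, so it is a cube $a^3$. Consider the elliptic curve
$$E:\ w^2+axw+w=x^3.$$
Its discriminant $a^3-27$ is a unit, and its reduction is supersingular. Its invariant $c_6=-a^6+36a^3-216$ vanishes. So $E$ has an automorphism $\sigma$ of order 4 defined over $K_1$, and $\tau=\sigma^2=-1$.

The fixed points of $\sigma$ are $0$ and a rational point $P$. Those of $\tau$ are $0,P,Q,Q'$, where $\sigma$ exchanges $Q$ and $Q'$. Let $K/K_1$ be a quadratic extension over which $Q$ is rational, so that $e=4$. All four points reduce to the origin. For a formal parameter $t$ at the origin,
$$\sigma t-t=u_1\,t(t-t_P),\qquad\tau t-t=u_2\,t(t-t_P)(t-t_Q)(t-t_{Q'}),$$
with $u_1,u_2\in R[[t]]^\times$. The linear terms give $v(t_P)=2$ and $v(t_Q)=v(t_{Q'})=1$. Evaluating the first formula at $Q$ gives $v(t_Q-t_{Q'})=2$.

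Blow up the origin of the special fiber. This produces a component $C$ with coordinate $T=t/\pi$. Then blow up the two points $T=0$ and $T=c$ of $C$, where $c$ is the reduction of $t_Q/\pi$. The four fixed points are now separated, and we have a $\ZZ/4\ZZ$-curve.

On $C$ the inertia group is $\ZZ/4\ZZ$. The functions $D_\sigma T$ and $D_\tau T$ are nonzero constant multiples of $T^2$ and $T^2(T-c)^2$. So $\bar h$ is a constant multiple of $(T-c)^{-2}$, which is not in $\ell^4$. Condition (b) fails.
\end{example}

\subsection{Arbitrary groups}

\begin{theorem}\label{Th:sharp}
Let $G$ be a finite group with $e_p(G)<\infty$. There are a complete discrete valuation ring $R$ with $e=e_p(G)$ and a stable $G$-curve over $R$ which is not principal, and which does not become principal over any extension of $R$.
\end{theorem}

{\bf Proof.} In the first two lines of the table, $G$ has a non-normal subgroup $H$ of order $p^r$, with $r=1$ or $2$ respectively. This subgroup is cyclic. Indeed, in the second line all subgroups of order $p$ are normal, so the subgroups they generate are normal too. Let $H$ act on $W=\PP^1_R$ by $t\mapsto\zeta_{p^r}t$, over $K=K_0(\zeta_{p^r})$. Then $e=p^{r-1}(p-1)$, and $H$ acts trivially on $W_s$. Lemma \ref{Lem:induce} gives a $G$-curve which violates condition (a).

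In the third line apply Lemma \ref{Lem:induce} to Example \ref{Ex:Fermat}. In the fourth, apply it to Example \ref{Ex:cyclic} or \ref{Ex:two}. By Proposition \ref{Prop:p2}, condition (b) depends only on the completed local ring, so the resulting $G$-curve violates it. The last assertion follows from Lemma \ref{Lem:descent}. \qed

\section{The effective model of an arbitrary group}

The {\em effective model} of the action is the schematic image of $G_\cX\to\Aut_\cX Y$. When $Y$ is principal it is the group scheme $\cG$. In general it is finite over $\cX$, but there is no reason a priori for it to be flat or a group scheme; see \cite[\S2.1]{A}. We show that both properties can always be arranged, so that the action becomes faithful on every fiber. Recall that $R$ is complete and $k$ is algebraically closed.

\subsection{Local equations}\label{Sec:local}
Let $y,H,\cO,t$ be as in Section \ref{Sec:twisted}. The algebra $\cM_y=\cM\otimes\cO\subset\Map(G,\cO)$ is a product indexed by the orbit of $y$. Its factors are the right translates of the factor supported on $H$. That factor has basis $1,\epsilon,\dots,\epsilon^{d-1}$, where for $g\in H$
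\begin{equation}\label{Eq:epsilon}
\epsilon(g)=\begin{cases}gt-t&\text{at an unmarked smooth point,}\\ gt/t-1&\text{at a marked point or a node.}\end{cases}
\end{equation}
The first case holds because $\cO=\cO^H[t]$. In the second, the charts of $\cX$ show that a point of $Y\times_\cX Y$ near $(y,y)$ is a pair of points of $Y$ together with a unit $\theta$. This unit satisfies $t_2=\theta t_1$, and also $s_2=\theta^{-1}s_1$ at a node. So the factor is generated over $\cO$ by $\theta^{\pm1}$. Being finite, it is generated by $\theta=1+\epsilon$.

The group $G$ acts on $\cM_y$ by right translations. Schematic images commute with flat base change. Hence the effective model, pulled back to $\cO$, is the spectrum of the subalgebra $\cH_y\subset\Map(G,\cO)$ generated by the matrix coefficients of this action.

\subsection{Flattening}

\begin{theorem}\label{Th:flat}
Let $G$ be any finite group and $Y$ any $G$-curve. After a finite extension of $R$, there are a $G$-curve $Y'$ and an equivariant morphism $Y'\to Y$, which is an isomorphism on generic fibers, such that the effective model of $Y'\to\cX'$ is a finite flat closed subgroup scheme of $\Aut_{\cX'}Y'$.
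\end{theorem}

{\bf Proof.} If the effective model $\cG$ is flat, then the generic fiber of $\cG\times_{\cX'}\cG$ is schematically dense, so $\cG$ is a subgroup scheme. It therefore suffices to find $Y'$ such that $\cH_y$ is free for every closed point $y\in Y'_s$. We extend $R$ as needed. The {\em residue class} of $y$ is the open disc or annulus of points specializing to $y$.

{\em Coordinates.} After subdividing each annulus at its midpoint, we may assume that the components of $Y_s$ are smooth. There is then a finite set $\cT\subset L=K(Y)$ such that each residue class of $Y$ is embedded in the affine line by some $t\in\cT$. Indeed, we take finitely many \'etale coordinates covering the smooth locus. At each node we add a local equation of $n$ times one of the branches.

Let $Y'$ be any $G$-curve dominating $Y$, and let $y\in Y'_s$ be an unmarked closed point with stabilizer $H$. Its residue class is also embedded by some $t\in\cT$. By the theory of Newton polygons, an injective function on an open disc or annulus becomes a coordinate after an affine change. So $(t-a)/c$ is a coordinate at $y$, for some constants $a,c$. Put $\mu=c$ if $y$ is smooth and $\mu=t-a$ if $y$ is a node. Then (\ref{Eq:epsilon}) reads
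$$\epsilon=\delta/\mu,\qquad\text{where }\ \delta(g)=gt-t .$$

{\em A finite list of functions.} The functions $\delta^r$ on $H$, for $0\leq r<|H|$, and their translates by fixed coset representatives form an $L$-basis of $\Map(G,L)$. This basis depends only on $(t,H)$. The matrix coefficients of $\cM_y$ are those of this basis, multiplied by powers of $\mu$.

Each matrix coefficient satisfies a monic equation of degree $|G|$ over $\cO$. So $\cH_y$ is spanned by the monomials in these coefficients with all exponents less than $|G|$. Form the matrix of values of these monomials on $G$. Its nonzero maximal minors are
$$\phi\,\mu^r,\qquad(\phi,r)\in\Phi(t,H),$$
where the finite set $\Phi(t,H)\subset L^\times\times\ZZ$ depends only on $(t,H)$. If one minor divides all the others in $\cO$, then Cramer's rule shows that $\cH_y$ is free.

{\em Choice of $Y'$.} There are finitely many pairs $(t,H)$ with $t\in\cT$ and $\delta$ injective on $H$. Let $\Sigma$ be a finite $G$-stable set of points containing the markings and the zeros and poles of all the resulting $\phi$. Make these points rational, and modify $Y$ equivariantly so that they specialize to distinct smooth points.

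For $P\in\Sigma$, choose a rational function $t_P$ with a simple zero at $P$ which is an eigenfunction for the cyclic stabilizer of $P$. Blow up the specializations of $\Sigma$ repeatedly, until a constant multiple of $t_P$ is a coordinate on the residue class of $P$. At the corresponding point $y$, the stabilizer is that of $P$, and the function $\epsilon$ takes values in $R$. So $\cH_y$ is the base change of an $R$-subalgebra of $\Map(G,R)$, and it is free.

At every other smooth point, $\mu$ and all the $\phi$ are constants times units of $\cO$. The minors are then totally ordered by divisibility, and $\cH_y$ is free.

At a node, each minor is a constant times a power of the coordinate times a unit. Its valuation is thus a linear function of the logarithmic radius on the annulus. Subdivide the annuli equivariantly at the finitely many radii where two of these linear functions cross. A concentric subannulus has the same $t$, $H$ and $\mu$ as the original one. On each subannulus one minor has the least valuation throughout, so it divides the others. The new smooth points do not meet $\Sigma$, and the previous paragraph applies to them. Thus $\cH_y$ is free for every $y$. \qed

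\end{document}
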